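\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\en}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\wck}{wck}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quantitative Dunford--Pettis properties]{Quantitative Dunford--Pettis properties beyond $\LL_1$ and $\LL_\infty$ spaces}
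\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ka\v{c}ena, Kalenda and Spurn\'y proved that $\LL_1$ and $\LL_\infty$ spaces have the direct and the dual quantitative Dunford--Pettis property. We prove a strictly stronger two-sided inequality and establish it, in its optimal form, also for the disc algebra, $H^\infty$ and all their duals. In contrast, the ball and polydisc algebras and the spaces of smooth functions in two or more variables, as well as $C([0,1],L^1)$ and $L^1([0,1],C[0,1])$, have exactly one of the two quantitative properties. We also answer three questions of Ka\v{c}ena, Kalenda and Spurn\'y.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{Dunford--Pettis property} if $x_n^*(x_n)\to0$ for all weakly null sequences $(x_n)$ in $X$ and $(x_n^*)$ in $X^*$. The basic examples are $L^1(\mu)$ and $C(K)$ \cite{Gro}. The disc algebra $A$ and its dual were added by Chaumat, Cnop and Delbaen, and Kislyakov (see \cite{Pel}). Bourgain then proved the property for $H^\infty$ and all its duals \cite{B-acta}, for the ball algebras, the polydisc algebras and the spaces $C^k(\T^d)$ \cite{B-studia}, and for $C(K,L^1)$, $L^1(\mu,C(K))$ and their duals \cite{B-pams}.

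Ka\v{c}ena, Kalenda and Spurn\'y \cite{KKS} introduced two quantitative versions of this property. Both can be expressed by means of the quantity
$$\delta_0(x_n)=\sup_{x^*\in B_{X^*}}\limsup_n|x^*(x_n)|,$$
which vanishes precisely on weakly null sequences. The \emph{direct} version asks that $\limsup|x_n^*(x_n)|\le C\delta_0(x_n^*)$ whenever $(x_n)$ is weakly null in $B_X$. In the \emph{dual} version the two sequences exchange their roles. By \cite[Theorem 5.9]{KKS}, all $\LL_1$ and $\LL_\infty$ spaces have both versions. Kalenda and Spurn\'y \cite{KS} proved the same for subspaces of $c_0(\Gamma)$ and for subspaces of $K(\ell_p)$, $1<p<\infty$, with the Dunford--Pettis property. Applications to tensor products are given in \cite{AMRR}. The examples in \cite{KKS,KS} which have the Dunford--Pettis property and fail a quantitative version are built for that purpose from renormings of $c_0$.

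We improve \cite[Theorem 5.9]{KKS} by dropping the assumption that one of the sequences is weakly null, by finding the best bound, and by enlarging the class of spaces. For arbitrary sequences in the two unit balls we prove that
\begin{equation}\label{eq:main}
\limsup|x_n^*(x_n)|\le \delta_0(x_n)+\delta_0(x_n^*)-\delta_0(x_n)\,\delta_0(x_n^*)
\end{equation}
in $L^1$ spaces, $L^1$ preduals, $A$, $L^1/H^1_0$, $H^\infty$ and all their duals. The right-hand side is optimal at every pair of values. Up to a constant factor, \eqref{eq:main} holds in every $\LL_1$ and every $\LL_\infty$ space. Even in this weaker form it is strictly stronger than the two quantitative properties together.

We also decide both properties for the other spaces of Bourgain listed above. In the following table $d\ge2$ and $k\ge1$.
\begin{center}
\smallskip
\begin{tabular}{l|cc}
 & direct & dual\\ \hline
$A$, $L^1/H_0^1$, $H^\infty$ and all their duals & yes & yes\\
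$A(\mathbb B_d)$, $A(\D^d)$, $C^k(\T^d)$ & yes & no\\
$L^1([0,1],X)$ for $X=C[0,1]$, $A$, $H^\infty$ & yes & no\\
the duals of the spaces in the previous two lines & no & yes\\
$C([0,1],Y)$ for $Y=L^1$, $L^1/H_0^1$ & no & yes
\end{tabular}
\smallskip
\end{center}
For $L^1([0,1],A)$, $L^1([0,1],H^\infty)$ and $C([0,1],L^1/H_0^1)$ we know of no earlier proof even of the ordinary Dunford--Pettis property. The closest results are \cite{B-pams} and Randrianantoanina's theorem on $C(K,A)$ and $L^1(\mu,L^1/H_0^1)$ \cite{Ran}.

Section~\ref{s:pre} fixes the notation. In Section~\ref{s:three} we define the two-sided property and state the main results, Theorems~\ref{t:A}, \ref{t:B} and~\ref{t:C}.

Section~\ref{s:havin} contains a splitting lemma for a class of quotients of $L^1$ spaces. It is used in Section~\ref{s:two} to prove \eqref{eq:main}.

Sections~\ref{s:direct} and~\ref{s:fail} treat functions of several variables, and Section~\ref{s:vector} treats vector-valued functions. The latter results answer Question~11.4 of \cite{KKS}.

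In Section~\ref{s:ex} we separate the two-sided property from the one-sided ones and answer Questions~11.2 and~11.3 of \cite{KKS}. Section~\ref{s:open} records what we leave open.

\section{Preliminaries}\label{s:pre}

\subsection{Spaces}
Scalars are complex. The inequalities for $L^1$ spaces, $L^1$ preduals and $\LL_p$ spaces hold, with the same proofs, for real scalars. We write $L^1=L^1(\T)$, with normalized Lebesgue measure, and $P_\xi$ for the Poisson kernel of $\xi\in\D$. Recall that $(L^1/H_0^1)^*=H^\infty$ and $A^*=L^1/H_0^1\oplus_1M_s$, where the space $M_s$ of singular measures is an $L^1$ space \cite{Pel}. The Euclidean unit ball of $\mathbb C^d$ is $\mathbb B_d$.

If $K$ is compact, $E$ is a Banach space and $f\in C(K,E)$, then $|f|$ is the function $\|f(\cdot)\|_E$. The space $C(K,E)$ embeds isometrically into $C(K\times B_{E^*})$. Hence a bounded sequence in $C(K,E)$ which is weakly null at each point is weakly null. For the same reason, any functional $\phi$ on a subspace $X\subset C(K,E)$ has a \emph{dominating measure}, that is, a positive Radon measure $m$ on $K$ with $\|m\|=\|\phi\|$ and $|\phi(f)|\le\int|f|\,dm$ for $f\in X$. We regard $C^k(\T^d)$ as a subspace of $C(\T^d,\ell_\infty^r)$, for the appropriate $r$, via $f\mapsto(D^\beta f)_{|\beta|\le k}$.

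We need two facts on ultrapowers \cite{Hei}. An ultrapower of an $L^1$ space is an $L^1$ space, with coordinatewise lattice operations. The bidual of any Banach space $Y$ is isometric to a $1$-complemented subspace of an ultrapower of $Y$.

\subsection{Quantities}
Our notation is that of \cite{KKS}. For a bounded set $B\subset X$, let $\omega(B)$ be the infimum of those $\ep$ for which $B\subset W+\ep B_X$ with $W$ weakly compact. Let $\wk(B)$ be the supremum of $\dist(x^{**},X)$ over the weak$^*$ closure of $B$ in $X^{**}$. Let $\wck(B)$ be the supremum, over sequences in $B$, of the distance between $X$ and the set of weak$^*$ cluster points of the sequence. Then $\wck\le\wk\le\omega$, and $\wck(T(B))\le\|T\|\wck(B)$ for every operator $T$.

For a bounded sequence $(x_n)$, the diameter of the set of its weak$^*$ cluster points is denoted by $\delta(x_n)$. The supremum of their norms is $\delta_0(x_n)$. Thus $\wk(\{x_n:n\in\en\})\le\delta_0(x_n)$. The quantity $\delta_0$ is preserved by isometric embeddings and does not increase under contractions or on passing to a subsequence.

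For bounded $F\subset X^*$ put $q_F(x)=\sup_{x^*\in F}|x^*(x)|$, and let
$$\ca_\rho(x_n)=\sup\Big\{\limsup_{m,n\to\infty}q_F(x_m-x_n): F\subset B_{X^*}\text{ weakly compact}\Big\}.$$
For sequences in $X^*$, the quantity $\ca_{\rho^*}$ is defined in the same way using weakly compact subsets of $B_X$. Finally, for an operator $T$ on $X$ we put $\wk(T)=\wk(T(B_X))$, and $\cc(T)$ is the supremum of $\limsup_{m,n}\|Tx_m-Tx_n\|$ over weakly Cauchy sequences in $B_X$.

\subsection{Sequences in $L^1$ spaces}
Let $L$ be an $L^1$ space. Call a bounded sequence $(d_n)$ in $L$ \emph{thin} if $\||d_n|\wedge w\|\to0$ for every $w\in L_+$. We use the following facts.
\begin{itemize}
\item[(F1)] A set $B\subset L$ is relatively weakly compact if and only if for every $\ep>0$ there is $w\in L_+$ with $\|(|u|-w)^+\|\le\ep$ for all $u\in B$.
\item[(F2)] Every bounded sequence has a subsequence of the form $(u_n+d_n)$, with $(u_n)$ weakly convergent and $(d_n)$ thin.
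\item[(F3)] For such $(u_n)$ and $(d_n)$ we have $\|u_n+d_n\|=\|u_n\|+\|d_n\|+o(1)$.
\item[(F4)] If $(u_n)$ converges weakly and $(g_n)$ is bounded in $L^*$, then
$$\limsup|g_n(u_n)|\le\delta_0(g_n)\limsup\|u_n\|.$$
\end{itemize}
The first two are the Dunford--Pettis criterion and the subsequence splitting lemma \cite[Section 5.2]{AK}. The third follows from (F1) and $|u|+|d|-|u+d|\le2(|u|\wedge|d|)$. For (F4) we may assume that the measure is $\sigma$-finite. The functions $(|g_n|-\delta_0(g_n))^+$ tend to zero pointwise on the spectrum of $L^\infty$, hence weakly. By (F1), their integrals against $|u_n|$ tend to zero.

\section{Three ways of quantifying the Dunford--Pettis property}\label{s:three}

By \cite[Theorem 5.4]{KKS}, each of the following two conditions characterizes the \emph{direct quantitative Dunford--Pettis property} of $X$.
\begin{itemize}
\item For some $C$ we have $\limsup|x_n^*(x_n)|\le C\wk(\{x_n^*:n\in\en\})$ whenever $(x_n)$ is weakly null in $B_X$ and $(x_n^*)$ is bounded.
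\item For some $C$ we have $\ca_{\rho^*}\le C\delta$ on bounded sequences in $X^*$.
\end{itemize}
Exchanging $X$ with $X^*$ and replacing $\rho^*$ by $\rho$, one obtains the \emph{dual} property \cite[Theorem 5.5]{KKS}.

\begin{definition}
For sequences $(x_n)$ in $B_X$ and $(x_n^*)$ in $B_{X^*}$ write $a=\delta_0(x_n)$, $b=\delta_0(x_n^*)$ and $c=\limsup|x_n^*(x_n)|$. We consider the following conditions on $X$.
\begin{itemize}
\item[$(T_C)$] $c\le C(a+b-ab)$ for all such sequences.
\item[$(D_C)$] $c\le Cb$ whenever $(x_n)$ converges weakly.
\item[$(D^*_C)$] $c\le Ca$ whenever $(x_n^*)$ converges weakly.
\end{itemize}
If $(T_C)$ holds for some $C$, we say that $X$ has the \emph{two-sided quantitative Dunford--Pettis property}.
\end{definition}

\begin{lemma}\label{l:char}
The space $X$ has the direct property if and only if $(D_C)$ holds for some $C$, and it suffices to test this on weakly null $(x_n)$. Moreover, $(D_C)$ implies $\ca_{\rho^*}\le C\delta$ in $X^*$. The analogous statements hold for the dual property, $(D_C^*)$ and $\ca_\rho$ in $X$. In particular, the two-sided property implies both one-sided ones.
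\end{lemma}

\begin{proof}
The direct property gives $c\le Cb$ for weakly null $(x_n)$, because $\wk\le\delta_0$. Subtracting the weak limit, we pass from this to $(D_{2C+1})$.

Assume $(D_C)$. By homogeneity it applies to all bounded $(x_n^*)$. If $\ca_{\rho^*}(x_n^*)>t$, there are $l_n,m_n\to\infty$ and a weakly convergent sequence $(x_n)$ in $B_X$ with $|(x^*_{l_n}-x^*_{m_n})(x_n)|>t$. Hence $t\le C\delta_0(x^*_{l_n}-x^*_{m_n})\le C\delta(x_n^*)$. The dual case is symmetric.
\end{proof}

We write $X\prec_\lambda Z$ if there are operators $U:X\to Z$ and $V:X^*\to Z^*$ with $\|U\|\|V\|\le\lambda$ and $(Vx^*)(Ux)=x^*(x)$ for all $x,x^*$. This is a form of local complementation. It holds if $X$ is a $\lambda$-complemented subspace of $Z$, and always $X\prec_1X^{**}$. The relation is transitive, the constants being multiplied. The pair $V,U^{**}$ shows that $X\prec_\lambda Z$ implies $X^*\prec_\lambda Z^*$.

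\begin{lemma}\label{l:transfer}
\begin{itemize}
\item[(i)] If $X\prec_\lambda Z$ and $Z$ satisfies one of $(T_C)$, $(D_C)$, $(D_C^*)$, then $X$ satisfies the same condition with constant $\lambda C$.
\item[(ii)] If $X^*$ satisfies $(T_C)$, $(D_C)$ or $(D_C^*)$, then $X$ satisfies $(T_C)$, $(D_C^*)$ or $(D_C)$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), normalize so that $\|U\|\le1$ and $\|V\|\le\lambda$, and use the sequences $(Ux_n)$ and $(\lambda^{-1}Vx_n^*)$. Note that $a+b-ab$ is non-decreasing in each variable on $[0,1]^2$. For (ii), regard $(x_n)$ as a sequence in $X^{**}$.
\end{proof}

We can now state the main results.

\begin{thm}\label{t:A}
\begin{itemize}
\item[(i)] Let $Z$ be an $L^1$ space, an $L^1$ predual, $A$, $L^1/H_0^1$, $H^\infty$, or a dual of any order of one of these spaces. Then $Z$ satisfies $(T_1)$, $(D_1)$ and $(D_1^*)$.
\item[(ii)] If $X\prec_\lambda Z$ for such a space $Z$, then $X$ and all its duals satisfy $(T_\lambda)$. In particular, all $\LL_1$ and $\LL_\infty$ spaces have the two-sided quantitative Dunford--Pettis property.
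\item[(iii)] Let $X$ be $C(\T)$, $L^1$, $A$, $L^1/H_0^1$, or a dual of any order of one of these spaces. For all $a,b\in[0,1]$ there are sequences $(x_n)$ in $B_X$ and $(x_n^*)$ in $B_{X^*}$ with $\delta_0(x_n)\le a$, $\delta_0(x_n^*)\le b$ and $x_n^*(x_n)\to a+b-ab$.
\end{itemize}
\end{thm}

\begin{thm}\label{t:B}
Let $X$ be $A(\mathbb B_d)$, $C^k(\T^d)$ or $A(\D^d)$, where $d\ge2$ and $k\ge1$. Put $C=1$ in the first two cases and $C=3^d$ in the third.
\begin{itemize}
\item[(i)] The space $X$ has the direct property and $X^*$ has the dual property. Moreover, $\omega(B)\le C\wck(B)$ for bounded $B\subset X^*$, and $\cc(T)\le2C\wk(T^*)$ for every operator $T$ on $X$.
\item[(ii)] The space $X$ fails the dual property and $X^*$ fails the direct property.
\end{itemize}
\end{thm}

\begin{thm}\label{t:C}
Let $Y$ be $L^1$ or $L^1/H_0^1$, and let $X$ be $C[0,1]$, $A$ or $H^\infty$.
\begin{itemize}
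\item[(i)] The spaces $C([0,1],Y)$ and $L^1([0,1],X)^*$ satisfy $(D_1^*)$ and fail the direct property.
\item[(ii)] The space $L^1([0,1],X)$ satisfies $(D_1)$ and fails the dual property.
\end{itemize}
\end{thm}

Question~11.4 of \cite{KKS} asks whether the dual property of $Z^*$ implies the direct property of $Z^*$, or at least the dual property of $Z$. The space $Z=L^1([0,1],C[0,1])$ shows that both answers are negative.

\section{Splitting sequences in quotients of $L^1$ spaces}\label{s:havin}

Weak compactness in $L^1/H_0^1$ is classically studied through Havin's lemma and liftings of minimal norm \cite{Pel}. Following Bourgain \cite{B-acta}, we reach the higher duals through ultrapowers. For this we need a version of Havin's lemma which is uniform in the weight.

\begin{definition}
Let $L$ be an $L^1$ space and $Q:L\to Y$ a quotient map, so that $Y$ carries the quotient norm. We call $Q$ a \emph{Havin quotient}, and $Y$ a \emph{Havin space}, if for every $w\in L_+$ there is $W\in L_+$ with $\|W\|\le2\|w\|$ such that
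\begin{equation}\label{eq:havin}
\|Qu\|\le\|Q(u+d)\|+\ep(\|d\|+\|W\|)+2\ep^{-7}\big\||d|\wedge W\big\|
\end{equation}
whenever $u,d\in L$, $|u|\le w$ and $0<\ep<1$.
\end{definition}

\begin{prop}\label{p:havin}
All $L^1$ spaces, $L^1/H_0^1$ and $A^*$ are Havin spaces. The class of Havin spaces is stable under $\ell_1$-sums and ultrapowers.
\end{prop}

The function $\psi$ below is a variant of the analytic cut-off functions of Bourgain and Kislyakov, see \cite{B-acta,Kis}.

\begin{proof}
For the identity of $L$, take $W=w$ and use $|u|\le|u+d|+|d|\wedge w$. For $\ell_1$-sums and ultrapowers, choose $W$ coordinatewise, and add the inequalities \eqref{eq:havin} or pass to the limit. Here we use that an element $u$ of an ultrapower with $|u|\le(w_i)$, where $w_i\ge0$, has a representative with $|u_i|\le w_i$, obtained by truncation. It remains to treat $Q:L^1\to L^1/H_0^1$.

For $0\le h\in L^2(\T)$ let $\mathcal Hh=h+i\tilde h$ be the Herglotz integral of $h$. It belongs to $H^2$, its real part is positive in $\D$ unless $h=0$, and $\|\mathcal Hh\|_2^2\le2\|h\|_2^2$. We may assume $w\ne0$. Put
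$$V=\mathcal H\sqrt w,\qquad W=|V|^2.$$
Then $W\ge w$, $W>0$ a.e., and $\|W\|\le2\|w\|$. Given $u,d,\ep$, put
$$S=\{|d|>W\},\qquad G=\ep^{-2}\mathcal H(\one_S|V|),\qquad \zeta=\frac{\sqrt G}{\sqrt V},\qquad\psi=\frac1{1+\zeta},$$
with principal branches of the roots. The function $\zeta$ is analytic and $\Re\zeta\ge0$. Therefore $\psi\in H^\infty$, $|\psi|\le\min(1,1/|\zeta|)$ and $|1-\psi|\le|\zeta|$.

On $S$ we have $|G|\ge\ep^{-2}|V|$, so $|\psi|\le\ep$ there. Hence
$$\|\psi d\|\le\ep\|d\|+\int_{\T\setminus S}|d|.$$
Further, $|\zeta|\le\ep+\ep^{-3}|\zeta|^4$ and $\int|\zeta|^4W=\int|G|^2\le2\ep^{-4}\int_SW$. Hence
$$\|(1-\psi)u\|\le\int|\zeta|W\le\ep\|W\|+2\ep^{-7}\int_SW.$$
Finally, $\|Q(\psi(u+d))\|\le\|Q(u+d)\|$, because $\psi H_0^1\subset H_0^1$ and $|\psi|\le1$. Since $u=\psi(u+d)+(1-\psi)u-\psi d$ and $\int_SW+\int_{\T\setminus S}|d|=\||d|\wedge W\|$, we obtain \eqref{eq:havin}.
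\end{proof}

\begin{lemma}\label{l:split}
Let $Q:L\to Y$ be a Havin quotient. Let $u_n\to u$ weakly in $L$, let $(d_n)$ be thin and put $y_n=Q(u_n+d_n)$. Then:
\begin{itemize}
\item[(i)] $\|y_n\|=\|Qu_n\|+\|Qd_n\|+o(1)$;
\item[(ii)] $\|Qu\|+\limsup\|Qd_n\|\le\delta_0(y_n)$;
\item[(iii)] if $\|u_n+d_n\|-\|y_n\|\to0$, then $\|d_n\|-\|Qd_n\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose first that all $y_n$ are zero. Given $\eta>0$, (F1) provides $w$ and $u_n'$ with $|u_n'|\le w$ and $\|u_n-u_n'\|\le\eta$. Apply \eqref{eq:havin} to $u_n'$ and $d_n$, let $n\to\infty$ and then $\ep\to0$. This gives $\limsup\|Qu_n'\|\le\eta$. Thus $Qu_n\to0$, and so $Qd_n\to0$.

In general, choose $f_n$ with $Qf_n=y_n$ and $\|f_n\|=\|y_n\|+o(1)$. Every subsequence has a further subsequence along which $f_n=v_n+e_n$, with $(v_n)$ weakly convergent and $(e_n)$ thin. By the first case, $Q(u_n-v_n)\to0$ and $Q(d_n-e_n)\to0$. So (F3) gives
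$$\|y_n\|=\|v_n\|+\|e_n\|+o(1)\ge\|Qu_n\|+\|Qd_n\|+o(1)$$
along this subsequence. The converse is the triangle inequality.

(ii) Put $z_n=Qd_n$. We may assume that $\|z_n\|\to t$. By (i), applied to constant sequences $(u_n)$, we have $\|y+z_n\|\to\|y\|+t$ for each $y\in Y$. So, given $\ep>0$, we can pass to a subsequence with $\sum_n\big|\|z_n\|-t\big|<\ep$ and
$$\|Qu+z_1+\dots+z_k\|>\|Qu\|+kt-\ep,\qquad k\in\en.$$
A functional $y_k^*\in B_{Y^*}$ norming this vector satisfies $\Re y_k^*(Qu+z_n)\ge\|Qu\|+t-2\ep$ for $n\le k$. A weak$^*$ cluster point of $(y_k^*)$ satisfies this for all $n$. As $Qu_n\to Qu$ weakly, we get $\delta_0(y_n)\ge\|Qu\|+t-2\ep$.

(iii) By (i) and (F3), the sum of the non-negative numbers $\|u_n\|-\|Qu_n\|$ and $\|d_n\|-\|Qd_n\|$ tends to zero.
\end{proof}

\section{Two-sided quantification for Havin spaces}\label{s:two}

\begin{prop}\label{p:sharp}
A Havin space and all its duals satisfy $(T_1)$, $(D_1)$ and $(D_1^*)$.
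\end{prop}

\begin{proof}
Let $Q:L\to Y$ be a Havin quotient, let $y_n\in B_Y$ and $y_n^*\in B_{Y^*}$, and let $a,b,c$ be the associated numbers. Choose liftings of $y_n$ of norm $\|y_n\|+o(1)$. Passing to a subsequence, we may assume that $|y_n^*(y_n)|\to c$ and that the liftings are $u_n+d_n$, where $u_n\to u$ weakly, $(d_n)$ is thin and $\|d_n\|\to t$. By (F3) and Lemma~\ref{l:split},
$$\limsup\|u_n\|\le1-t,\qquad\|Qd_n\|\to t,\qquad\|Qu\|+t\le a.$$
Applying (F4) to $g_n=Q^*y_n^*$ we get
\begin{equation}\label{eq:c}
c\le\limsup|g_n(u_n)|+t\le b(1-t)+t\le a+b-ab,
\end{equation}
which is $(T_1)$.

Suppose that $y_n\to Qv$ weakly. Lemma~\ref{l:split}(ii), applied to $(u_n-v)$ and $(d_n)$, gives $t=0$. Then $c\le b$ by \eqref{eq:c}, which proves $(D_1)$.

Suppose that $y_n^*\to y^*$ weakly. By (F4) applied to $g_n-Q^*y^*$, we have $g_n(u_n)\to y^*(Qu)$. Hence $c\le\|Qu\|+t\le a$, which proves $(D_1^*)$.

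If $X\prec_1Y$ for a Havin space $Y$, then $X^{**}\prec_1Y^{**}\prec_1Y_{\mathcal U}$ for some ultrapower $Y_{\mathcal U}$, which is again a Havin space. By induction and Lemma~\ref{l:transfer}(i), all even duals of a Havin space satisfy the three conditions. By Lemma~\ref{l:transfer}(ii), so do the odd duals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Each space in (i) is a Havin space, a predual of one, or a dual of some order of one. So (i) follows from Propositions~\ref{p:havin} and~\ref{p:sharp} and Lemma~\ref{l:transfer}(ii).

The first part of (ii) follows from Lemma~\ref{l:transfer}(i), since $\prec_\lambda$ passes to duals. If $X$ is an $\LL_1$ or an $\LL_\infty$ space, then $X^{**}$ is isomorphic to a complemented subspace of an $L^1$ space or of the dual of an $L^1$ space \cite[pp.~57--58]{JL}. As $X\prec_1X^{**}$, the second part follows.

For (iii), choose points $\zeta_n\in\T$ with pairwise disjoint neighborhoods, and put $p_n(z)=((1+\bar\zeta_nz)/2)^{k_n}$. If $k_n\to\infty$ fast enough, then $p_n\to0$ pointwise on $\T$. Choose $\xi_n\in\D$ with $p_n(\xi_n)\to1$ and set
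$$f_n=z^n\big(a+(1-a)p_n\big)\in B_A,\qquad h_n=\bar z^n\big(bP_{\xi_n}+1-b\big)\in B_{L^1}.$$
The sequence $(z^np_n)$ is weakly null in $A$ and $(\bar z^n)$ is weakly null in $L^1$. Thus $\delta_0(f_n)\le a$ and $\delta_0(h_n)\le b$. Since $p_n(0)\to0$, we have $\int f_nh_n\to b+(1-b)a$. This expression is symmetric in $a$ and $b$, so these sequences serve for all four spaces. A pair of sequences for $X$, taken in the opposite order, is a pair for $X^*$.
\end{proof}

\section{Direct quantification in several variables}\label{s:direct}

Let $X$ be a closed subspace of $C(K,E)$. A bounded net $(f_\alpha)$ in $X$ is called \emph{vanishing} if $\int|f_\alpha|\,d\nu\to0$ for every positive Radon measure $\nu$ on $K$. The next lemma is a quantitative form of Bourgain's gliding hump argument \cite{B-belg,B-studia}; see also \cite{CT,Sac}.

\begin{lemma}\label{l:hump}
Let $(f_\alpha)$ be a vanishing net in $B_X$ such that
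\begin{equation}\label{eq:hankel}
\dist(gf_\alpha,X)\to0\quad\text{for every }g\in C(K).
\end{equation}
Then $\limsup q_B(f_\alpha)\le\wck(B)$ for every bounded $B\subset X^*$.
\end{lemma}

\begin{proof}
We may assume $B\subset B_{X^*}$. Let $c<\limsup q_B(f_\alpha)$ and $\ep>0$. Passing to a subnet, we find $\phi_\alpha\in B$ with $|\phi_\alpha(f_\alpha)|>c$ whose dominating measures $m_\alpha$ converge weak$^*$ to some $m$.

We choose inductively indices $\alpha_n$ and vectors $x_n\in X$. Writing $u_n=|f_{\alpha_n}|$ and $g_n=\prod_{j<n}(1-u_j)$, we require
$$\int u_n\,dm<\frac\ep{2^n},\qquad\int u_j\,dm_{\alpha_n}<\frac\ep{2^j}\quad(j<n),\qquad\|x_n-g_nf_{\alpha_n}\|<\frac\ep{2^n}.$$
Every sufficiently large $\alpha_n$ will do. Since $g_nu_n=g_n-g_{n+1}$, we have $\sum|x_n|\le1+\ep$. So $Te_n=x_n$ defines an operator $T:c_0\to X$ of norm at most $1+\ep$. Since $1-g_n\le\sum_{j<n}u_j$, we have $|\phi_{\alpha_n}(x_n)|>c-2\ep$.

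By \cite[Proposition 7.3]{KKS}, every bounded $M\subset\ell_1$ satisfies
$$\wck(M)=\lim_n\sup_{y\in M}\sum_{j\ge n}|y_j|.$$
Hence $c-2\ep\le\wck(T^*(B))\le(1+\ep)\wck(B)$.
\end{proof}

\begin{lemma}\label{l:vanish}
Let $X$ and $C$ be as in Theorem~\ref{t:B}. Then $\limsup q_B(f_\alpha)\le C\wck(B)$ for every vanishing net in $B_X$ and every bounded $B\subset X^*$.
\end{lemma}

\begin{proof}
In the first two cases we verify \eqref{eq:hankel}. It suffices to do so for a dense set of functions $g$.

In $C^k(\T^d)$, a vanishing net tends to zero in $C^{k-1}$ by the Arzel\`a--Ascoli theorem. For smooth $g$ and $|\beta|\le k$, the Leibniz rule then gives $\|gD^\beta f_\alpha-D^\beta(gf_\alpha)\|_\infty\to0$.

For $A(\mathbb B_d)$, let $K$ be the sphere, $\sigma$ its normalized surface measure, and $g$ a polynomial in $z,\bar z$. If $f$ is a holomorphic polynomial, so is the Cauchy integral $\mathcal C[gf]$, and
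$$g(z)f(z)-\mathcal C[gf](z)=\int\frac{g(z)-g(\zeta)}{(1-\langle z,\zeta\rangle)^d}f(\zeta)\,d\sigma(\zeta),\qquad z\in\mathbb B_d.$$
As $|z-\zeta|^2\le2|1-\langle z,\zeta\rangle|$, these kernels are bounded in $L^p(\sigma)$ for $1<p<d/(d-\frac12)$ by \cite[Proposition 1.4.10]{Rud}. Thus $\dist(gf,X)\le C_g\|f\|_{L^{p'}(\sigma)}$. This extends by density to all $f\in X$ and yields \eqref{eq:hankel}.

Now let $X=A(\D^d)\subset C(\T^d)$. Call a net \emph{low} in $z_j$ if its members are polynomials in $z_j$ of uniformly bounded degree. Call it \emph{high} in $z_j$ if each Taylor coefficient with respect to $z_j$ tends to zero, uniformly in the other variables. The case $r=d$ of the following claim completes the proof.

\begin{claim}
If a vanishing net in $B_X$ is low or high in each of $z_{r+1},\dots,z_d$, then $\limsup q_B(f_\alpha)\le3^r\wck(B)$.
\end{claim}

Let $r=0$ and let $J$ be the set of high variables. Regard $X$ as a subspace of $C(\T^J,E)$, where $E$ is the polydisc algebra in the remaining variables. The net takes values in a finite-dimensional subspace of $E$, on which the uniform and $L^1$ norms are equivalent. So it is vanishing in this representation too. For fixed $l$, removing the Taylor terms of order less than $l$ in each variable from $J$ changes $f_\alpha$ by $o(1)$. This gives \eqref{eq:hankel} for trigonometric polynomials $g$ on $\T^J$, and Lemma~\ref{l:hump} applies.

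Let $r\ge1$, assume the claim for $r-1$, and put $\theta=3^{r-1}\wck(B)$. We may suppose that $q_B(f_\alpha)\to c$. Let $F_N$ be the Fej\'er mean in $z_r$. It is a contraction which commutes with taking coefficients in the other variables. For fixed $N$, the net $(F_Nf_\alpha)$ is vanishing and low in $z_r$, so $\limsup_\alpha q_B(F_Nf_\alpha)\le\theta$. For each triple $(\alpha_0,N,\nu)$, with $\nu$ a positive measure, choose $\alpha\ge\alpha_0$ such that
$$q_B(F_Nf_\alpha)\le\theta+\frac1N,\qquad\int|f_\alpha-F_Nf_\alpha|\,d\nu\le1.$$
Order the triples coordinatewise. The functions $\frac12(f_\alpha-F_Nf_\alpha)$ then form a vanishing net in $B_X$. It is high in $z_r$ and has the original type in the later variables. Hence $c\le\theta+2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(i)]
We use the original embedding $X\subset C(K,E)$, in which $\dim E<\infty$. Let $B\subset B_{X^*}$ and $c>C\wck(B)$. There is a positive measure $\nu$ such that $q_B(f)\le c$ whenever $f\in B_X$ and $\int|f|\,d\nu\le1$. Indeed, otherwise the counterexamples, indexed by $\nu$, would form a vanishing net contradicting Lemma~\ref{l:vanish}. Consequently
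$$q_B(f)\le c\|f\|+\int|f|\,d\nu,\qquad f\in X.$$
By the Hahn--Banach theorem, $B\subset R(W)+cB_{X^*}$, where $R:L^1(\nu,E^*)\to X^*$ is the natural operator and $W$ is the unit ball of $L^\infty(\nu,E^*)$. As $W$ is weakly compact in $L^1(\nu,E^*)$, we get $\omega(B)\le c$.

The space $L^1(\nu,E^*)$ has the Dunford--Pettis property, so weakly null sequences in $X^{**}$ tend to zero uniformly on $R(W)$. If $B$ is weakly compact, $c$ can be arbitrarily small. Thus $X^*$, and hence $X$, has the Dunford--Pettis property. By \cite[Theorem 5.2]{KKS}, any space with this property satisfies $\cc(T)\le2\omega(T^*)$, and also the inequalities defining the two quantitative properties with $\omega$ in place of $\wk$. Since $\omega\le C\wk$ in $X^*$, the remaining assertions follow.
\end{proof}

\section{Failure of dual quantification in several variables}\label{s:fail}

In this section we prove Theorem~\ref{t:B}(ii). Each of the spaces in two variables is complemented in its analogue in $d$ variables, so we assume $d=2$. The functionals will be normalized differences of Fourier coefficients along nearby circles, averaged over a Cantor family of circles.

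For $x\in\mathbb R/2\pi\mathbb Z$ and $y\in[0,1]$ we use the following notation.
$$\begin{array}{c|ccc}
X&\gamma(x,y)\in K&Rf&\lambda_N\\ \hline
A(\mathbb B_2)&e^{ix}(\cos y,\sin y)&f\circ\gamma&2\sqrt N\\
A(\D^2)&(e^{ix},e^{i(x+y)})&f\circ\gamma&N\\
C^k(\T^2)&(x,y)&(\partial_x^kf)\circ\gamma&N
\end{array}$$
The circles $\Gamma_y=\{\gamma(x,y):x\in\mathbb R\}$ are pairwise disjoint. Put
$$R_Nf(y)=\frac1{2\pi}\int_0^{2\pi}Rf(x,y)e^{-iNx}\,dx.$$
Recall that for $f\in C^k$ the function $|f|$ involves all derivatives of order at most $k$.

\begin{lemma}\label{l:bump}
\begin{itemize}
\item[(i)] The function $R_Nf$ is Lipschitz with constant $\lambda_N\|f\|$.
\item[(ii)] Let $0<\tau<1$ and $h_N=\tau/\lambda_N$. There is $M_\tau$ such that, for each $s\in[0,1)$ and all large even $N$, there is $b_{N,s}\in X$ with $\|b_{N,s}\|\le M_\tau$ and
$$|b_{N,s}|=0\text{ on }\Gamma_s,\qquad|b_{N,s}|\le\tau\text{ on }\Gamma_{s+h_N},\qquad R_Nb_{N,s}(s+h_N)\ge\tau/4.$$
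Moreover, $|b_{N,s}|\to0$ as $N\to\infty$, uniformly outside each neighborhood of $\Gamma_s$.
\end{itemize}
\end{lemma}

\begin{proof}
In the analytic cases let $f_N$ be the $N$-homogeneous part of $f$. Then $\|f_N\|\le\|f\|$ and $R_Nf(y)=f_N(\gamma(0,y))$.

For the ball, use the unitary coordinates $u=z_1\cos s+z_2\sin s$ and $v=-z_1\sin s+z_2\cos s$. The derivative $(R_Nf)'(s)$ is the coefficient of $u^{N-1}v$ in $f_N$. The maximum of $|u^{N-1}v|$ on the ball is $(1-1/N)^{(N-1)/2}N^{-1/2}$, which lies between $(eN)^{-1/2}$ and $N^{-1/2}$. So the Cauchy estimate gives (i). Put $b_{N,s}=\sqrt N\,u^{N-1}v$. This function has norm at most $1$, and $|u|=1$ only on $\Gamma_s$. Its value at $\gamma(x,s+h_N)$ is $e^{iNx}\sqrt N\cos^{N-1}h_N\sin h_N$, and
$$\sqrt N\cos^{N-1}h_N\sin h_N\to\tfrac\tau2e^{-\tau^2/8}\in(\tfrac\tau4,\tau).$$

For the bidisc, (i) is Bernstein's inequality. With $\xi=e^{-is}z_2/z_1$, put
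$$b_{N,s}=\kappa\,z_1^N(\xi^{N/2}-1)\Big(\frac{1+\xi}2\Big)^{N/2},$$
where $|\kappa|=1$ is chosen so that $R_Nb_{N,s}(s+h_N)>0$. This is an $N$-homogeneous polynomial of norm at most $2$, and $\Gamma_s=\{\xi=1\}$. Its modulus on $\Gamma_{s+h_N}$ is constant and tends to $2\sin(\tau/4)\in(\tau/4,\tau)$.

For $C^k(\T^2)$, (i) follows from $R_Nf(y)=\frac{iN}{2\pi}\int\partial_x^{k-1}f(x,y)e^{-iNx}\,dx$. Fix a smooth function $\chi$ with compact support in $(0,2)$ which equals $1$ near $1$, and put
$$b_{N,s}(x,y)=\tau(iN)^{-k}e^{iNx}\chi\big((y-s)/h_N\big).$$
Its norm is at most $C_\chi\tau^{1-k}$, and the other properties are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}(ii)]
Fix $\tau\in(0,1)$. We construct a bounded sequence $(f_n)$ in $X$ and a weakly null sequence $(\phi_n)$ in $B_{X^*}$ with
\begin{equation}\label{eq:goal}
\delta_0(f_n)\le2\tau,\qquad\Re\phi_n(f_n)\ge1/5.
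\end{equation}
As $\tau$ is arbitrary, $X$ then fails the dual property. By Lemmas~\ref{l:char} and~\ref{l:transfer}(ii), $X^*$ fails the direct one.

Start with $S_0=\{0\}$ and $\eta_0=1/2$. Suppose that a finite set $S_{n-1}$ and $\eta_{n-1}>0$ are given. For an even integer $N_n$ put
$$t_n=h_{N_n},\qquad f_n=\sum_{s\in S_{n-1}}b_{N_n,s},\qquad S_n=S_{n-1}\cup(S_{n-1}+t_n).$$
By Lemma~\ref{l:bump}(ii), we can take $N_n$ so large that $t_n<\eta_{n-1}$ and
\begin{itemize}
\item[(a)] $\|f_n\|\le M_\tau+1$, and $|f_n|\le1/n$ at all points whose distance from $\bigcup_{s\in S_{n-1}}\Gamma_s$ is at least $1/n$;
\item[(b)] for $y\in S_{n-1}$ we have $|f_n|<2\tau$ on $\Gamma_y\cup\Gamma_{y+t_n}$ and
$$\Re\big(R_{N_n}f_n(y+t_n)-R_{N_n}f_n(y)\big)>\tau/5.$$
\end{itemize}
By continuity, there is $\eta_n\in(0,\eta_{n-1}-t_n)$ such that (b) holds for all $y\in S_{n-1}+[0,\eta_n]$. This completes the inductive step. Note that $\sum_{j>n}t_j\le\eta_n$ for $n\ge0$.

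Equip $\{0,1\}^\en$ with the uniform product probability and put $\sigma(e)=\sum_je_jt_j$. Then
$$\sigma_n(e):=\sigma(e)-e_nt_n\in S_{n-1}+[0,\eta_n].$$
On the compact set $\bigcup_e\Gamma_{\sigma(e)}$ we have $|f_n|<2\tau$ by (b). Outside this set $|f_n|\to0$ pointwise by (a). Fatou's lemma, applied to dominating measures, gives $\delta_0(f_n)\le2\tau$.

Define
\begin{align*}
\phi_n(f)&=\frac2\tau\int(2e_n-1)R_{N_n}f(\sigma(e))\,de\\
&=\frac1\tau\int\big(R_{N_n}f(\sigma_n(e)+t_n)-R_{N_n}f(\sigma_n(e))\big)\,de.
\end{align*}
The first formula shows that $(\phi_n)$ is the image of the orthonormal sequence $\big((2e_n-1)e^{-iN_nx}\big)$ under a bounded operator from $L^2(\T\times\{0,1\}^\en)$ to $X^*$. So it is weakly null. The second formula and Lemma~\ref{l:bump}(i) give $\|\phi_n\|\le\lambda_{N_n}t_n/\tau=1$. Together with (b), it also gives the second inequality in \eqref{eq:goal}.
\end{proof}

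\section{Quantification for spaces of vector-valued functions}\label{s:vector}

The positive part of Theorem~\ref{t:C} rests on the next proposition. Averaging over signs in this setting, and the reduction to $\ell_\infty$-sums, go back to Bourgain \cite{B-pams}.

\begin{prop}\label{p:sum}
If $Y$ is a Havin space and $I$ is a set, then $\ell_\infty(I,Y)$ satisfies $(D_1^*)$.
\end{prop}

\begin{proof}
Let $Q:L\to Y$ be a Havin quotient, where $L=L^1(\Omega,\mu)$. Put $Z=\ell_\infty(I,Y)$ and $\Lambda=\ell_\infty(I,L)$, and let $Q$ act coordinatewise. For $z$ in $Z$ or $\Lambda$, let $[z]\in C(\beta I)$ be the extension of $i\mapsto\|z_i\|$. For $t\in\beta I$, the number $[z](t)$ is the norm of the class of $z$ in the ultrapower $Y_t$ or $L_t$. Fix a weakly convergent sequence $(\phi_n)$ in $B_{Z^*}$.

\medskip
{\sc Step 1.} There is a relatively weakly compact sequence $(m_n)$ of positive measures on $\beta I$ with $\|m_n\|\le1$ and $|\phi_n(z)|\le\int[z]\,dm_n$ for $z\in Z$.

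\smallskip
For $0\le h\in\ell_\infty(I)$ put $m_n(h)=\sup\{|\phi_n(z)|:[z]\le h\}$. This is additive in $h$, since any $z$ with $[z]\le h_1+h_2$ can be split coordinatewise in the ratio $h_1:h_2$. So $m_n$ is a measure satisfying the two inequalities.

Suppose that $(m_n)$ is not relatively weakly compact. By Grothendieck's criterion \cite{Gro}, there are disjointly supported functions $0\le h_j\le1$ and indices $n_j$ with $m_{n_j}(h_j)>\eta>0$. Choose $x_j\in Z$ with $[x_j]\le h_j$ and $|\phi_{n_j}(x_j)|>\eta$. Then $Te_j=x_j$ defines an operator $T:c_0\to Z$. The sequence $(T^*\phi_n)$ converges weakly in $\ell_1$ but is not relatively norm compact, which contradicts Schur's theorem.

\medskip
By a \emph{partition} we mean a finite partition $\PP$ of $I\times\Omega$ into sets $P$ with measurable sections $P_i$, $i\in I$. For fixed $w\in\Lambda_+$ and for $|f|\le w$ put
$$(E_\PP f)_i=\sum_{P\in\PP}\frac{\int_{P_i}f_i}{\int_{P_i}w_i}\,\one_{P_i}w_i\qquad(\text{with }0/0=0).$$
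Then $|E_\PP f|\le w$ and $[E_\PP f](i)=\sum_{P\in\PP}|\int_{P_i}f_i|$.

\medskip
{\sc Step 2.} For $w\in\Lambda_+$ and $\ep>0$ there is a partition $\PP$ such that
$$|\phi_n(Q(f-E_\PP f))|\le\ep\quad\text{for all $n$ and all $f\in\Lambda$ with }|f|\le w.$$

Suppose not. Taking real or imaginary parts, we find for each $\PP$ an index $n$ and a real function $g$ with $|g|\le1$, $E_\PP(gw)=0$ and $|\phi_n(Q(gw))|>\ep/4$. Let $\PP'$ be a refinement of $\PP$ on whose members $g$ has sufficiently small oscillation. Replacing $gw$ by $E_{\PP'}(gw)$ preserves these properties and makes $g$ constant on each section of each member of $\PP'$.

Iterating, we obtain real functions $g_j$ with $|g_j|\le1$ which, for each $i$, are martingale differences with respect to $w_i\,d\mu$. We also obtain unimodular multiples $\psi_j$ of terms of $(\phi_n)$ with $\psi_j(Q(g_jw))>\ep/4$. For $r\in\{-1,1\}^\en$, the Riesz product $\Pi_r=w\prod_{j\le l}(1+r_jg_j)$ is non-negative and has the same integral as $w$ in each coordinate. Hence $\|\Pi_r\|=\|w\|$. For non-negative $\lambda_1,\dots,\lambda_l$ with sum $1$ we get
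$$\frac\ep4<\sum_j\lambda_j\psi_j(Q(g_jw))=\int\Big(\sum_j\lambda_jr_j\psi_j\Big)(Q\Pi_r)\,dr\le\|w\|\int\Big\|\sum_j\lambda_jr_j\psi_j\Big\|\,dr.$$
Along a subsequence, $\psi_j\to\psi$ weakly. Along it, $r_j(\psi_j-\psi)$ is weakly null in $C(\{-1,1\}^\en,Z^*)$, hence in $L^1(dr,Z^*)$. The sequence $r_j\psi$ is weakly null in $L^1(dr,Z^*)$ as well. So the displayed inequality contradicts Mazur's theorem.

\medskip
{\sc Step 3.} We decompose liftings of a given sequence.

\smallskip
Let $z_n\in B_Z$, $a=\delta_0(z_n)$ and $\ep>0$. We may assume that $|\phi_n(z_n)|$ converges. Choose $f_n\in\Lambda$ with $Qf_n=z_n$ and $[f_n]\le[z_n]+1/n$. Put
$$w=\sum_n2^{-n}|f_n|,\qquad f_n^N=\sign(f_n)\,(|f_n|\wedge Nw).$$
Passing to a subsequence, we may assume that $c_N=\lim_n\int[f_n^N]\,dm_n$ exists for each $N\in\en$. The sequence $(c_N)$ is non-decreasing and bounded. Fix $N$ with $\sup_{N'}c_{N'}<c_N+\ep$. Note that $[f_n^{N'}-f_n^N]=[f_n^{N'}]-[f_n^N]$ for $N'\ge N$. So if $N\le N_n\to\infty$ slowly enough, then
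$$u_n=f_n^N,\qquad v_n=f_n^{N_n}-f_n^N,\qquad d_n=f_n-f_n^{N_n}$$
satisfy $\int[v_n]\,dm_n<\ep$.

The sequence $(d_n)$ is thin in every $L_t$. Indeed, $d_n$ is supported by $\{|f_n|>N_nw\}$, so $\||d_n|\wedge kw\|\le2k/N_n\to0$ for each $k$. Moreover, each $|d_n|$ is dominated by a multiple of $w$, so $d_n$ lies in the band of $L_t$ generated by $w$.

\medskip
{\sc Step 4.} Conclusion.

\smallskip
Let $\PP$ be given by Step 2 for $2Nw$ and $\ep$. Define $\pi_n\in\ell_\infty(I)=C(\beta I)$ by
$$\pi_n(i)=\inf\Big\{\|(z_n)_i-Qf\|+\sum_{P\in\PP}\Big|\int_{P_i}f\Big|:f\in L,\ |f|\le2Nw_i\Big\}.$$
Then $0\le\pi_n\le1$. Choosing a nearly optimal $f$ in each coordinate and using Steps~1 and~2, we get
\begin{equation}\label{eq:pi}
|\phi_n(z_n)|\le\ep+\int\pi_n\,dm_n.
\end{equation}
We claim that
\begin{equation}\label{eq:fibre}
\limsup_n\big(\pi_n(t)-2[v_n](t)\big)\le a,\qquad t\in\beta I.
\end{equation}
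Fix $t$ and work with the Havin quotient $L_t\to Y_t$. Take a subsequence realizing the upper limit. By (F1) and (F2), we may assume that $u_n\to u$ weakly and that $v_n=v_n'+d_n'$, where $v_n'\to v$ weakly and $(d_n')$ is thin. Represent $u$ by an element of $\Lambda$ with $|u|\le Nw$, and use $u_n-u$ in the definition of $\pi_n$. Since $f\mapsto\lim_{i\to t}\int_{P_i}f_i$ is a continuous functional on $L_t$, we obtain
$$\pi_n(t)\le\|Qu\|+\|v_n\|+\|d_n\|+o(1).$$
By Lemma~\ref{l:split}(ii) and (iii), $\|Q(u+v)\|+\limsup\|d_n+d_n'\|\le a$. By (F3), $\|v\|+\|d_n'\|\le\|v_n\|+o(1)$. Hence $\|Qu\|+\|d_n\|\le a+\|v_n\|+o(1)$, and \eqref{eq:fibre} follows.

By \eqref{eq:fibre}, the functions $(\pi_n-2[v_n]-a)^+$ are weakly null in $C(\beta I)$. By Step~1 and the Dunford--Pettis property of $C(\beta I)$, their integrals against $m_n$ tend to zero. So \eqref{eq:pi} gives $\lim|\phi_n(z_n)|\le a+3\ep$.
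\end{proof}

\begin{lemma}\label{l:local}
\begin{itemize}
\item[(i)] If $K$ is compact and $G\prec_\lambda Y$, then $C(K,G)\prec_\lambda\ell_\infty(K,Y)$.
\item[(ii)] If $\mu$ is a finite measure, then $L^1(\mu,X)^*$ is isometric to a $1$-complemented subspace of $\ell_\infty(I,X^*)$ for some set $I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $U_0,V_0$ witness $G\prec_\lambda Y$. For each finite open cover of $K$ choose a subordinate partition of unity $(h_j)$ and points $t_j$ with $h_j(t_j)>0$. For $\phi\in C(K,G)^*$, the functionals $\phi_j=\phi(h_j\,\cdot)\in G^*$ satisfy $\sum\|\phi_j\|\le\|\phi\|$. Put
$$Uf=(U_0f(t))_{t\in K},\qquad(V\phi)(z)=\lim\sum_j(V_0\phi_j)(z_{t_j}),$$
where the limit is along an ultrafilter containing the refinement filter. Then $(V\phi)(Uf)=\lim\phi(\sum_jh_jf(t_j))=\phi(f)$.

(ii) Let $I$ be the family of sets of positive measure. The contraction $\phi\mapsto(\phi(\one_S\,\cdot)/\mu(S))_{S\in I}$ has a contractive left inverse. It sends $z$ to the functional $f\mapsto\lim_\pi\sum_{S\in\pi}z_S(\int_Sf\,d\mu)$, with an analogous limit over finite partitions $\pi\subset I$.
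\end{proof}

For the negative results, equip the Cantor set $\Delta=\{1,\dots,k\}^\en$, $k\ge2$, with the uniform product probability. For finite $M\subset\en$ put $n_j(t)=\#\{n\in M:t_n=j\}$. Each $n_j$ has mean $\#M/k$, and the sum of their variances is at most $\#M$. Therefore
\begin{equation}\label{eq:count}
\int_\Delta\max_{j\le k}n_j(t)\,dt\le\frac{\#M}k+\sqrt{\#M}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Both spaces $Y$ are Havin spaces. Each $X^*$ is isometric to a $1$-complemented subspace of a Havin space; for $(H^\infty)^*$ take an ultrapower of $L^1/H_0^1$. So the positive assertions follow from Proposition~\ref{p:sum} and Lemmas~\ref{l:local} and~\ref{l:transfer}.

Fix $k\ge2$. Using high powers of $(1+\bar\zeta z)/2$ for $k$ distinct points $\zeta\in\T$, choose $p_1,\dots,p_k\in B_A$ and $\xi_1,\dots,\xi_k\in\D$ with $\sum|p_j|\le2$ and $p_j(\xi_j)=1/2$. Define $F_n\in C(\Delta,L^1)$ and $G_n\in L^1(\Delta,A)$ by
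$$F_n(t)=\bar z^nP_{\xi_{t_n}},\qquad G_n(t)=z^np_{t_n}.$$
Then $\int_\Delta\int_\T F_nG_n=1/2$. The sequence $(F_n)$ is normalized and weakly null at each point, hence weakly null. For unimodular scalars $\alpha_n$ we have $\|\sum_{n\in M}\alpha_nG_n(t)\|\le2\max_jn_j(t)$. By \eqref{eq:count}, no functional of norm one can exceed $2/k+\ep$ in modulus on infinitely many $G_n$. That is, $\delta_0(G_n)\le2/k$.

Regard $F_n$ as elements of $C(\Delta,Y)$ and $G_n$ as functionals. The space $C(\Delta,Y)$ does not depend on $k$ up to isometry, so it fails the direct property. It is complemented in $C([0,1],Y)$, by affine extension over the gaps of the Cantor set.

Next regard $G_n$ as elements of $L^1(\Delta,X)$, which is isometric to $L^1([0,1],X)$, and $F_n$ as functionals. Here we replace $C[0,1]$ by the isomorphic space $C(\T)$. We see that $L^1([0,1],X)$ fails the dual property. Hence its dual fails the direct one.
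\end{proof}

\begin{remark}
By Lemma~\ref{l:local}, $C(K,A)\prec_1\ell_1(K,A^*)^*$, and for finite $\mu$ also $L^1(\mu,L^1/H_0^1)^*\prec_1\ell_1(I,L^1/H_0^1)^*$. So the spaces $C(K,A)$ and $L^1(\mu,L^1/H_0^1)$ studied in \cite{Ran}, and all their duals, satisfy \eqref{eq:main}.
\end{remark}

\section{An example and two further answers}\label{s:ex}

\begin{example}
There is a separable Banach space with both the direct and the dual quantitative Dunford--Pettis property which fails the two-sided property.
\end{example}

\begin{proof}
We use the $\LL_1$ spaces of Johnson and Lindenstrauss \cite{JL-ex}. Let $R:\ell_1\to L^1$ be a quotient map. For $k\ge2$ let $G_k$ be the kernel of
$$T_k:\ell_1\oplus_1L^1\to L^1,\qquad T_k(x,f)=Rx-f/k.$$
Let $G$ be the $\ell_1$-sum, over all $k$, of $k$ copies of $G_k$. The example is $X=C(\Delta,G)$.

Each $G_k$ is isomorphic to $\ell_1$, so $G$ has the Schur property. Thus every weakly null sequence in $X$ is vanishing. Condition \eqref{eq:hankel} is trivial here, and Lemma~\ref{l:hump} gives the direct property.

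As $L^\infty$ is $1$-injective, the isometry $R^*$ has a contractive left inverse $S$. Then $\xi\mapsto\xi-(S^*T_k^{**}\xi,0)$ is a projection of norm at most $2$ from $(\ell_1\oplus_1L^1)^{**}$ onto $\ker T_k^{**}=G_k^{**}$. So $G_k\prec_2(\ell_1\oplus_1L^1)^{**}$. Taking $\ell_1$-sums, we get $G\prec_2L$ for an $L^1$ space $L$. By Lemma~\ref{l:local}(i) and Proposition~\ref{p:sum}, $X$ has the dual property.

Fix $k$ and identify $\Delta$ with $\{1,\dots,k\}^\en$. Choose $y_n=(x_n,\bar z^n)\in G_k$ with $\|x_n\|\le2/k$, and put $y_n^*(x,f)=\int fz^n$. Let $F_n(t)$ be the vector $y_n$ placed in the $t_n$-th copy of $G_k$. Let $\phi_n(F)=\int y_n^*(F(t)_{t_n})\,dt$, where $F(t)_j$ is the component in the $j$-th copy. Then $\|F_n\|\le2$, $\|\phi_n\|\le1$ and $\phi_n(F_n)=1$. Since $(\bar z^n)$ is weakly null, $\delta_0(F_n)\le2/k$. By \eqref{eq:count}, $\delta_0(\phi_n)\le1/k$, as in the previous proof. So $(T_C)$ would imply $1/2\le2C/k$ for all $k$.
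\end{proof}

The next proposition answers Question~11.2 of \cite{KKS} negatively and Question~11.3 positively.

\begin{prop}
\begin{itemize}
\item[(i)] There is a space $X$ without the direct property such that every operator $X\to c_0$ is completely continuous.
\item[(ii)] If $\cc(T)\le C\omega(T(B_X))$ for all operators $T:X\to\ell_\infty$, then $X$ has the direct property.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $X_k$ be $\ell_\infty$ with the unit ball $B_{\ell_1}+\frac1kB_{\ell_\infty}$. These are the biduals of the building blocks of \cite[Example 10.1]{KKS}. Let $X$ be their $\ell_1$-sum. Every operator $\ell_\infty\to c_0$ is weakly compact and hence completely continuous \cite{Gro}. A weakly compact subset of an $\ell_1$-sum has uniformly small tails \cite[Lemma 7.2(ii)]{KKS}. So every operator $X\to c_0$ is completely continuous.

The unit vectors $e_n$ are weakly null in $B_{X_k}$. The coordinate functionals satisfy $\|\sum_{n\in M}\alpha_ne_n^*\|\le1+\#M/k$ for $|\alpha_n|=1$, so $\delta_0(e_n^*)\le1/k$. As $e_n^*(e_n)=1$, the space $X$ fails the direct property.

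(ii) Let $(x_n^*)$ be bounded, $b=\delta_0(x_n^*)$ and $Tx=(x_n^*(x))_n$. The set
$$M=\{(x^{**}(x_n^*))_n:x^{**}\in B_{X^{**}}\}$$
is weak$^*$ compact in $\ell_\infty$, and each of its points is within distance $b$ of $c_0$. By \cite[Proposition 10.2]{KKS}, each of its points is then within distance $b$ of a single weakly compact subset of $c_0$. Thus $\omega(T(B_X))\le b$. For $(x_n)$ weakly null in $B_X$ we get $\limsup|x_n^*(x_n)|\le\limsup\|Tx_n\|\le\cc(T)\le Cb$, and Lemma~\ref{l:char} applies.
\end{proof}

\section{Open problems}\label{s:open}

The constant $C=1$ in Theorem~\ref{t:B} is optimal, since always $\wck\le\omega$. We make no such claim for $3^d$.

\begin{question}
What is the least $C$ such that $\omega\le C\wck$ in $A(\D^d)^*$? Is it bounded in $d$?
\end{question}

The construction in Section~\ref{s:fail} needs a continuous family of disjoint circles in the boundary, while Proposition~\ref{p:havin} uses conjugate functions on the disc. Neither argument covers general planar sets.

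\begin{question}
For which compact sets $K\subset\mathbb C$ does the algebra $R(K)$ have the dual, or the two-sided, quantitative Dunford--Pettis property?
\end{question}

\end{document}
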